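\documentclass[comsoc]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}
\newcommand{\absent}{\mathbb{U}^{\mathrm{abs}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lin}{\beta_q^{\mathrm{lin}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Pliable Index Coding with Up To Ten\\ Absent Receivers, and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ong, Vellambi, Sadeghi, and Kliewer bounded the optimal broadcast rate of pliable index coding by counting skipped messages in decoding chains, and found the rate of all instances with at most four absent receivers. We replace their bound by a polymatroid bound that is never weaker and can be stronger by any amount. We then determine the optimal rate, over every finite field, of all instances with at most ten absent receivers. It depends on only three kinds of patterns of absent receivers, and a linear code always attains it. The number ten is best possible: an instance with eleven absent receivers has a code that is shorter than all scalar linear codes over all fields. For any number of absent receivers, we express the optimal linear rate as a matroid rank and show that it can exceed the optimal rate by any amount. Finally, we prove that the optimal rate over all fields has no computable characterisation. With $m$ messages, it is undecidable whether this rate is $m-1$ or $m-2$.
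\end{abstract}

\section{Introduction}

In index coding~\cite{BBJK}, a sender broadcasts functions of $m$ messages to receivers that each know some of the messages and ask for a prescribed other one. In \emph{pliable} index coding~\cite{BF}, any unknown message will do. The code designer thus chooses the demands as well as the code, and a converse has to defeat every such choice.

Ong, Vellambi, Sadeghi, and Kliewer~\cite{OVSK} approached this difficulty through the \emph{absent} receivers, that is, the side-information sets that no receiver has. Their main lower bound on the optimal rate $\beta_q$ over $\F_q$ is $m-L^*$, where $L^*$ counts messages that must be skipped while building a decoding chain. With it, they found $\beta_q$ for some nested patterns and for all instances with at most four absent receivers. In all these cases, the bound is met by a linear code.

This raises three questions. Is the bound always tight? How many receivers can be absent before linear codes cease to be optimal? Can the characterisation be continued to all instances? We answer all three.

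\subsection{Contributions}

Let $a$ be the number of absent receivers. Our method is to fix one transmitted codeword and study the entropy function of the message vectors that produce it. The proper flats of this function must all be absent receivers, and submodularity restricts how they can be arranged.

\begin{itemize}
\item Theorem~\ref{thm:bound} gives a lower bound $m-\lfloor\Lambda\rfloor$ with $\Lambda\le L^*$. It is strictly better than $m-L^*$ on an instance with $a=5$, and the difference is unbounded in general. It also gives $\beta_q\ge m-\log_2(a+1)$.
\item Theorem~\ref{thm:linear} expresses the optimal linear rate of every instance through the flats of matroids.
\item Theorem~\ref{thm:ten}, our main result, determines $\beta_q$ explicitly for every $q$ and every instance with $a\le10$. Linear codes are optimal throughout this range. Theorem~\ref{thm:any} gives related characterisations with no limit on $a$.
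\item Theorem~\ref{thm:eleven} shows that both the formula and the optimality of linear codes fail at $a=11$. Theorem~\ref{thm:gap} shows that the loss of linear codes is unbounded.
\item Theorem~\ref{thm:undecidable} shows that no algorithm computes $\beta=\inf_q\beta_q$, even among instances for which $\beta$ is known to be $m-1$ or $m-2$.
\end{itemize}

Sections~\ref{sec:related} and~\ref{sec:setup} cover earlier work and the model. Section~\ref{sec:bound} proves the general bounds. Section~\ref{sec:patterns} identifies the patterns that a short code forces among the absent receivers, and Section~\ref{sec:rates} derives the optimal rates and the obstructions. The longer proofs are in the Appendix.

\section{Related Works}\label{sec:related}

Brahma and Fragouli~\cite{BF} introduced pliable index coding and showed that finding the best linear code is NP-hard. Song and Fragouli gave an algebraic decodability criterion for linear codes~\cite{SFcontent} and a polynomial-time code construction~\cite{SF}. Theorem~\ref{thm:linear} is a dual, matroid form of their criterion. Liu and Tuninetti~\cite{LT} solved several classes in which the presence of a receiver depends only on the size of its side information. Krishnan et al.~\cite{KMK} built codes from conflict-free colourings. The absent-receiver approach was developed in~\cite{OVK19,OVKS19,OVSK}. The case $a\le4$ of Theorem~\ref{thm:ten} is due to these works; see \cite[Cor.~3, Thms.~5, 10, 11]{OVSK}.

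Polymatroid bounds are well established for fixed demands~\cite{Riis,BKL}. Gadouleau~\cite{Gad1,Gad2} formulated them for closure operators, compared them with the size of a smallest spanning set, and related closure solvability to index coding. Section~\ref{sec:bound} adapts that viewpoint to pliable demands. The analysis of polymatroids with few flats in Section~\ref{sec:patterns} is the main new ingredient here.

Linear codes are known to be suboptimal for ordinary index coding~\cite{LS,ESG}, and for very pliable index coding~\cite{OV}, where the decoded index may depend on the message values. These results concern different decoding requirements and do not settle the pliable case.

Li~\cite{Li} proved that network coding, and hence index coding, is undecidable. K\"uhne and Yashfe~\cite{KY} proved the same for entropic representability of matroids. Both start from Slobodskoi's theorem~\cite{Slo}, as we do. Our encoding of group relations is the partial Dowling configuration used in~\cite{KY}. To apply it, we add a construction that leaves no useful freedom in the demands and confines the rate to the two values $m-1$ and $m-2$.

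\section{Problem Setup}\label{sec:setup}

We use the model of~\cite{OVSK}. Let $M=[1:m]=\{1,\dots,m\}$. The sender holds $X=(X_1,\dots,X_m)\in\F_q^m$, and $X_A=(X_i:i\in A)$. An instance is given by a nonempty family $\mathbb{U}$ of proper subsets of $M$, the \emph{present} receivers. The remaining proper subsets are the \emph{absent} receivers. They form the family $\absent$, and $a=|\absent|$. We write $L_{\max}$ for the largest number of absent receivers in a chain under strict inclusion.

A code of length $\ell$ consists of an encoder $\mathsf{E}:\F_q^m\to\F_q^\ell$ and a decoding choice $D(H)\in M\setminus H$ for each $H\in\mathbb{U}$, such that $X_{D(H)}$ is a function of $(\mathsf{E}(X),X_H)$. The least possible $\ell$ is $\beta_q$, and $\beta=\inf_q\beta_q$ over all prime powers $q$. A code is \emph{linear} if $\mathsf{E}$ is $\F_q$-linear, that is, scalar linear. The least length of a linear code is $\lin$.

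We also recall the bound to be improved. For a fixed $D$, a \emph{decoding chain} grows from $\emptyset$ to $M$, one message at a time. If the current set $H$ is present, then $D(H)$ is added. If it is absent, the chain either adds a new message $D(B)$ with $B\subsetneq H$ present, or adds an arbitrary new message, which is said to be \emph{skipped}. Let $L^*$ be the maximum over $D$ of the least number of skipped messages in a chain. Then \cite[Thms.~1, 2]{OVSK}
\begin{equation}\label{eq:old}
\beta_q\ge m-L^*\ge m-L_{\max}.
\end{equation}

\section{Lower Bounds Based on Polymatroids}\label{sec:bound}

\subsection{Linking Pliable Index Codes to Polymatroids}

In this paper, a \emph{polymatroid} is a nondecreasing submodular function $h:2^M\to\mathbb{R}$ with $h(\emptyset)=0$ and $h(\{i\})\le1$ for all $i$. A set $F$ is a \emph{flat} if $h(F\cup\{i\})>h(F)$ for all $i\notin F$, and a flat is \emph{proper} if it is not $M$. We use the following standard facts. Intersections of flats are flats. The smallest flat $\cl(A)$ containing $A$ has $h(\cl(A))=h(A)$. The function $h$ is strictly increasing on flats. With $F\vee G=\cl(F\cup G)$, the \emph{join} of $F$ and $G$,
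\begin{equation}\label{eq:sub}
h(F\vee G)+h(F\cap G)\le h(F)+h(G).
\end{equation}
The least flat is denoted by $F_0=\cl(\emptyset)$.

\begin{definition}
A polymatroid is \emph{admissible} for an instance if all its proper flats are absent receivers. Equivalently, each $H\in\mathbb{U}$ has some $i\notin H$ with $h(H\cup\{i\})=h(H)$. Let $\Lambda$ be the maximum of $h(M)$ over admissible $h$.
\end{definition}

For a nonempty $\cC\subseteq\F_q^m$, let $h_\cC(A)$ be the base-$q$ entropy of $X_A$ when $X$ is uniform on $\cC$. This is a polymatroid, and $i\in\cl(A)$ iff $X_i$ is a function of $X_A$ on $\cC$.

\begin{lemma}\label{lem:code}
Let $k\ge0$ be an integer.
\begin{enumerate}
\item If the encoder of a code is constant on $\cC$, then $h_\cC$ is admissible. In particular, if $\beta_q\le m-k$, then $h_\cC$ is admissible for some $\cC$ with $|\cC|=q^k$, and so $h_\cC(M)=k$.
\item If $\cC$ is an additive subgroup of size $q^k$ and $h_\cC$ is admissible, then $\beta_q\le m-k$.
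\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) On $\cC$, the message $X_{D(H)}$ is a function of $X_H$ alone, so no present $H$ is a flat. An encoder with at most $q^{m-k}$ values is constant on some set of $q^k$ vectors.

2) Send the coset of $\cC$ that contains $X$. There are $q^{m-k}$ cosets. For $H\in\mathbb{U}$, choose $D(H)\in\cl(H)\setminus H$. If two vectors of a coset agree on $H$, their difference lies in $\cC$ and agrees with $0\in\cC$ on $H$. It therefore vanishes at $D(H)$.
\end{IEEEproof}

\begin{lemma}\label{lem:count}
Let $F$ be a flat and $k\ge0$ an integer. If $h(M)-h(F)>k-1$, then at least $2^k$ flats contain $F$.
\end{lemma}

\begin{IEEEproof}
Take a minimal $B$ with $\cl(F\cup B)=M$. Then $|B|\ge h(M)-h(F)$, so $|B|\ge k$. By minimality, no $i\in B$ lies in $\cl(F\cup(B\setminus\{i\}))$. Hence the flats $\cl(F\cup B')$, $B'\subseteq B$, are distinct.
\end{IEEEproof}

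\subsection{A Lower Bound That Dominates Decoding Chains}

\begin{theorem}\label{thm:bound}
For every instance and every $q$,
\[
\beta_q\ge m-\lfloor\Lambda\rfloor,\qquad
\Lambda\le\min\{L^*,\lfloor\log_2(a+1)\rfloor\}.
\]
Moreover, $L^*-\Lambda$ can be arbitrarily large.
\end{theorem}

\begin{IEEEproof}
The first inequality follows from Lemma~\ref{lem:code}. Let $h$ be admissible. It has at most $a+1$ flats, so Lemma~\ref{lem:count} with $F=F_0$ gives $2^{\lceil h(M)\rceil}\le a+1$.

Next choose $D(H)\in\cl(H)\setminus H$ for all $H\in\mathbb{U}$. In any decoding chain for $D$, a message that is not skipped lies in the closure of the current set and leaves $h$ unchanged. A skipped message raises $h$ by at most one. Thus every chain for $D$ skips at least $h(M)$ messages, and $h(M)\le L^*$. The last claim is shown in Example~\ref{ex:five}.
\end{IEEEproof}

\begin{example}\label{ex:five}
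Let $m=4$ and
\[
\absent=\{\emptyset,\{1\},\{4\},\{1,2\},\{1,3\}\}.
\]
For admissible $h$, we have $1\in\cl(\{2\})\cap\cl(\{3\})$ and $\cl(\{2,3\})=\cl(\{1,4\})=M$. By~\eqref{eq:sub},
\[
h(M)\le2-h(\{1\}),\qquad h(M)\le1+h(\{1\}).
\]
So $\Lambda\le3/2$ and $\beta_q\ge3$. On the other hand, $\absent\cup\{M\}$ is closed under intersection. Choose each $D(H)$ in the smallest member of this family that contains $H$. A decoding chain then stays inside the smallest member that contains its skipped messages. Each single message lies in an absent receiver, so $L^*\ge2$, and~\eqref{eq:old} gives at best $\beta_q\ge2$.

Now take $k$ disjoint copies of the four messages. Declare a proper subset absent iff it meets each copy in one of the five sets above or in the whole copy. The same arguments apply to each copy and give $\Lambda\le3k/2$ and $L^*\ge2k$.
\end{example}

The logarithmic bound is sharp. The perfectly $k$-nested instances of \cite[Thm.~7]{OVSK} have $a=2^k-1$ and $\beta_q=m-k$. So $2^k-1$ is exactly the least number of absent receivers that allows $k$ transmissions to be saved.

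\subsection{The Optimal Linear Rate}

\begin{theorem}\label{thm:linear}
For every instance, $m-\lin$ is the largest rank of an $\F_q$-representable matroid on $M$ whose proper flats are all absent.
\end{theorem}

\begin{IEEEproof}
If $\cC$ is the row space of a matrix over $\F_q$, then $h_\cC$ is the rank function of its column matroid. The kernel of a linear encoder of length $\ell$ is such a space, has dimension at least $m-\ell$, and gives an admissible $h_\cC$ by Lemma~\ref{lem:code}. Conversely, an admissible representable matroid of rank $k$ gives a subspace $\cC$ of dimension $k$. The coset encoder of Lemma~\ref{lem:code} can then be taken to be linear.
\end{IEEEproof}

\section{Patterns Forced by Short Codes}\label{sec:patterns}

\subsection{Three Patterns of Absent Receivers}

\begin{definition}
Let $P_0,\dots,P_k$ partition $M$, where only $P_0$ may be empty. For $Q\subseteq[1:k]$, put $H_Q=P_0\cup\bigcup_{i\in Q}P_i$.
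\begin{itemize}
\item For $k\ge2$, a \emph{$k$-fan} consists of the \emph{core} $H_\emptyset$ and the \emph{petals} $H_{\{1\}},\dots,H_{\{k\}}$.
\item For $k=3$, a \emph{cube} consists of the seven sets $H_Q$ with $Q\ne[1:3]$.
\item For $k=4$, a \emph{near-pencil} consists of the nine sets $H_Q$ with $|Q|\le1$ or $Q\in\{\{1,4\},\{2,4\},\{3,4\},\{1,2,3\}\}$.
\end{itemize}
\end{definition}

In the terminology of~\cite{OVSK}, a $k$-fan is $1$-truncated $k$-nested and a cube is perfectly $3$-nested. Note that proper subsets of $M$ are the petals of a fan with core $K$ iff they strictly contain $K$, meet pairwise in $K$, and have union $M$.

\begin{lemma}\label{lem:achieve}
The following hold.
\begin{enumerate}
\item If $a\ge1$, then $\lin\le m-1$.
\item If $\absent$ contains a $k$-fan with $k\le q+1$, then $\lin\le m-2$.
\item If $\absent$ contains a cube or a near-pencil, then $\lin\le m-3$.
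\item If $\absent$ contains no fan, then $\lin\ge m-1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We use Theorem~\ref{thm:linear}. For 1), represent the messages of one absent receiver by $0\in\F_q$ and the others by $1$. For 2) and 3), represent $P_0$ by the zero vector and all messages of $P_i$ by one vector $v_i$. For a fan, take $k$ pairwise independent vectors of $\F_q^2$. For a cube, take the unit vectors $e_1,e_2,e_3$. For a near-pencil, take $e_1,e_2,e_1+e_2,e_3$. In each case, the proper flats are exactly the sets of the pattern. For 4), in a matroid of rank $k\ge2$, a flat of rank $k-2$ and the hyperplanes containing it form a fan.
\end{IEEEproof}

\subsection{Saving Two Transmissions}

We call a flat $F$ \emph{small} if $h(F)\le1$, and \emph{fractional} if $0<h(F)<1$. Each $\cl(\{i\})$ is small, so flats that between them contain all small flats have union $M$. An \emph{atom} is a minimal flat other than $F_0$, and a \emph{coatom} is a maximal proper flat. Every atom has the form $\cl(\{i\})$.

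\begin{lemma}\label{lem:comp}
Let $h(M)=2$, and let $g,z$ be small flats with $g\vee z=M$. Then $h(g)=h(z)=1$, $g\cap z=F_0$, and $h(t\vee z)=h(t)+1$ for every flat $t\subseteq g$.
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq:sub}, $2+h(g\cap z)\le h(g)+h(z)\le2$. Applying~\eqref{eq:sub} to $t\vee z$ and $g$ gives $h(t\vee z)+1\ge2+h(t)$. The reverse inequality holds as $h(z)=1$.
\end{IEEEproof}

The alphabet size enters through the next two lemmas.

\begin{lemma}\label{lem:pairs}
Let $\cC\subseteq\F_q^m$ with $|\cC|=q^2$. Among any $q+2$ atoms of $h_\cC$, at least two pairs of atoms have a proper join.
\end{lemma}

\begin{IEEEproof}
For an atom $x=\cl(\{i\})$, let $R_x$ be the set of ordered pairs of distinct vectors of $\cC$ that agree at $i$, and hence on $x$. By Cauchy--Schwarz, $|R_x|\ge N:=q^3-q^2$. There are $(q+1)N$ ordered pairs in all. If $x\vee y=M$, then $R_x\cap R_y=\emptyset$. If $x\ne y$, then $R_x\not\subseteq R_y$, since otherwise $y\subseteq x$. So $|R_x\cup R_y|>N$. If at most one pair among $q+2$ atoms had a proper join, the union of their sets $R_x$ would have more than $N+qN$ elements.
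\end{IEEEproof}

\begin{lemma}\label{lem:binary}
If $\cC\subseteq\F_2^m$ and $|\cC|\ge3$, then the flats of $h_\cC$ contain a fan with at most three petals.
\end{lemma}

\begin{IEEEproof}
The set of positions at which two distinct vectors of $\cC$ agree is a proper flat. Three distinct vectors give three such flats. Any two of them meet in the set $K$ where all three vectors agree. Their union is $M$, because two of any three bits are equal. Those that differ from $K$ are the required petals.
\end{IEEEproof}

Fractional flats cannot occur for linear codes. The next lemma, which is the key step, shows that with at most eleven flats they force a fan anyway.

\begin{lemma}\label{lem:frac}
Let $h$ be a polymatroid with $h(M)=2$ and at most eleven flats. If some flat is fractional, then the flats contain a fan with at most four petals.
\end{lemma}

\begin{lemma}\label{lem:two}
Let $\cC\subseteq\F_q^m$ with $|\cC|=q^2$. If $h_\cC$ has at most eleven flats, then they contain a fan with at most $q+1$ petals.
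\end{lemma}

\indent\indent\textit{Proofs of Lemmas~\ref{lem:frac} and~\ref{lem:two}:} See the Appendix.

\subsection{Saving Three Transmissions}

\begin{lemma}\label{lem:three}
Let $h$ be a polymatroid with $h(M)=3$ and at most eleven flats. Then the flats contain a cube or a near-pencil.
\end{lemma}

\indent\indent\textit{Proof:} See the Appendix.

\section{Optimal Rates and Their Limits}\label{sec:rates}

Table~\ref{tab} lists the results of this section.

\begin{table}[t]
\centering
\caption{Results on the optimal rate}
\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Instances & Conclusion & Theorem\\
\midrule
$a\le10$ & Formula for $\beta_q=\lin$ & \ref{thm:ten}\\
$L_{\max}\le2$ & The same formula & \ref{thm:any}\\
$q=2$, or $L_{\max}\le3$ & Criterion for saving two & \ref{thm:any}\\
$a=11$ & Linear codes can be suboptimal & \ref{thm:eleven}\\
All & $\lin-\beta_q$ is unbounded & \ref{thm:gap}\\
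All & $\beta$ is not computable & \ref{thm:undecidable}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Optimal Rates for Up To Ten Absent Receivers}

\begin{theorem}\label{thm:ten}
Let $a\le10$. For every prime power $q$, we have $\beta_q=\lin$, and their value is given by the first line that applies in
\begin{equation}\label{eq:formula}
\beta_q=\begin{cases}
m-3, & \absent\text{ contains a cube or a near-pencil},\\
m-2, & \absent\text{ contains a $k$-fan with }k\le q+1,\\
m-1, & \absent\ne\emptyset,\\
m, & \absent=\emptyset.
\end{cases}
\end{equation}
\end{theorem}

\begin{IEEEproof}
These lengths are attained by the linear codes of Lemma~\ref{lem:achieve} and by uncoded transmission. For the converse, let $\beta_q=m-k$. Lemma~\ref{lem:code} gives $\cC$ of size $q^k$ with $h_\cC$ admissible, so $h_\cC$ has at most eleven flats. Theorem~\ref{thm:bound} gives $k\le3$, and $a\ge1$ if $k=1$. If $k=2$, then $\absent$ contains a fan with at most $q+1$ petals by Lemma~\ref{lem:two}. If $k=3$, it contains a cube or a near-pencil by Lemma~\ref{lem:three}. In each case, the right side of~\eqref{eq:formula} is at most $m-k$.
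\end{IEEEproof}

A $k$-fan has $k+1$ members, so $k\le9$ here. This gives the following.

\begin{corollary}
If $a\le10$, then $\beta=\beta_q$ for all $q\ge8$, and $\beta$ is given by~\eqref{eq:formula} with no restriction on $k$.
\end{corollary}

\subsection{Optimal Rates for Any Number of Absent Receivers}

\begin{theorem}\label{thm:any}
The following hold for every $a$.
\begin{enumerate}
\item $\beta_2\le m-2$ iff $\absent$ contains a $2$-fan or a $3$-fan.
\item If $L_{\max}\le2$, then $\beta_q=\lin$ is given by~\eqref{eq:formula} for all $q$.
\item If $L_{\max}\le3$, then $\beta\le m-2$ iff $\absent$ contains a fan.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Achievability follows from Lemma~\ref{lem:achieve}. For the converses, suppose that $\beta_q\le m-2$, and take an admissible $h=h_\cC$ with $|\cC|=q^2$. Part 1) follows from Lemma~\ref{lem:binary}.

2) Every proper flat is $F_0$ or an atom. So the atoms are the petals of a fan, and any two have join $M$. By Lemma~\ref{lem:pairs}, there are at most $q+1$ of them. Finally, $\beta_q\ge m-2$ by~\eqref{eq:old}, and $\beta_q=m$ if $a=0$.

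3) Suppose that some coatom $g$ is small. By Lemma~\ref{lem:comp}, each small flat $x\not\subseteq g$ has $h(x)=1$ and $x\cap g=F_0$. The same then holds for each flat $t$ with $F_0\subsetneq t\subseteq x$, so $x$ is an atom. Thus $g$ and the atoms outside it are the petals of a fan. Suppose instead that no coatom is small. A small flat $x$ other than $F_0$ and the atoms would give a chain $F_0\subsetneq t\subsetneq x\subsetneq g$ of four absent receivers, with $g$ a coatom. So there is no such $x$, and the atoms are the petals of a fan.
\end{IEEEproof}

\subsection{Linear Codes Fail with Eleven Absent Receivers}

\begin{theorem}\label{thm:eleven}
Let $m=7$, and let the absent receivers be
\begin{gather*}
\emptyset,\ \{4\},\ \{5\},\ \{6\},\ \{7\},\ \{1,7\},\ \{2,7\},\ \{3,7\},\\
\{2,3,4,7\},\ \{1,3,5,7\},\ \{1,2,6,7\}.
\end{gather*}
Then $\lin=6$ for every $q$, while $\beta=\beta_q=5$ for every square $q$.
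\end{theorem}

\begin{IEEEproof}
We first check that $\absent$ contains no fan. Suppose that the core is $\emptyset$. Every petal containing $1$, $2$, or $3$ contains $7$, so these three messages lie in one petal. No absent receiver contains them all. Suppose that the core contains $7$. The petals containing $4$, $5$, and $6$ must be the three sets of size four, whose pairwise intersections differ. Each of $\{4\},\{5\},\{6\}$ lies strictly inside only one absent receiver, so none is a core. By Lemma~\ref{lem:achieve}, $\lin=6$.

No absent receiver contains $\{4,5\}$. So $\Lambda\le2$, and $\beta_q\ge5$ for all $q$.

Let $q=r^2$, and identify $\F_q$ with $\F_r^2$ as an additive group. Let $\cC$ consist of the $q^2$ vectors given, for $s,t_1,t_2,t_3\in\F_r$, by
\begin{gather*}
X_i=(s,t_i)\ \ (i=1,2,3),\qquad X_7=(s,0),\\
X_4=(t_2,t_3+s),\quad X_5=(t_3,t_1+s),\quad X_6=(t_1,t_2+s).
\end{gather*}
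Any two of the messages $4,5,6$ determine all four parameters. Message $4$ alone determines no other message. Together with any of $1,2,3,7$, it determines $s,t_2,t_3$, so the closure of such a set is $\{2,3,4,7\}$ or $M$. Messages $5$ and $6$ are symmetric to $4$. A nonempty subset of $\{1,2,3,7\}$ determines $s$ and zero, one, two, or three of the $t_i$. Its closure is accordingly $\{7\}$, some $\{i,7\}$, one of the sets of size four, or $M$. Hence $h_\cC$ is admissible, and Lemma~\ref{lem:code} gives $\beta_q\le5$.
\end{IEEEproof}

Thus the number ten in Theorem~\ref{thm:ten} is best possible, both for $\beta$ and for each square $q$. The instance has $L_{\max}=4$, so part 3) of Theorem~\ref{thm:any} is also best possible. The shorter code is vector linear: it splits each message into two halves.

To obtain larger gaps, we use the following construction.

\begin{definition}
Let $V$ be a finite set of \emph{variables} and $\mathcal{W}$ a family of proper subsets of $V$. The \emph{pair instance} of $\mathcal{W}$ has one message for each subset of $V$ of size one or two. For $W\subseteq V$, let $\widehat W$ be the set of messages contained in $W$. The absent receivers are the sets $\widehat W$ with $W\in\mathcal{W}$.
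\end{definition}

\begin{lemma}\label{lem:nofan}
The absent receivers of a pair instance contain no fan.
\end{lemma}

\begin{IEEEproof}
Suppose that $\widehat W_0$ is the core of a fan with petals $\widehat W_1,\widehat W_2,\dots$. Pick $u\in W_1\setminus W_0$ and $v\in W_2\setminus W_0$. The message $\{u,v\}$ lies in some petal, which then also contains the messages $\{u\}$ and $\{v\}$. But the only petal containing $\{u\}$ is $\widehat W_1$, and the only one containing $\{v\}$ is $\widehat W_2$.
\end{IEEEproof}

\begin{theorem}\label{thm:gap}
For every $k\ge1$, there is an instance with $a=4^k-1$ such that $\lin=m-1$ for all $q$, and $\beta=\beta_q=m-k$ for all square $q$.
\end{theorem}

\begin{IEEEproof}
Take the pair instance of all proper subsets of $V=[1:2k]$. Lemmas~\ref{lem:achieve} and~\ref{lem:nofan} give $\lin=m-1$. No absent receiver contains all of the $k$ messages $\{2i-1,2i\}$, so $\Lambda\le k$. For $q=r^2$, let $(y_v)_{v\in V}$ range over $\F_r^{2k}$, and put $X_{\{u,v\}}=(y_u,y_v)$ for $u<v$ and $X_{\{v\}}=(y_v,0)$. This defines a subgroup $\cC$ of size $q^k$ whose flats are the sets $\widehat W$. Now apply Lemma~\ref{lem:code}.
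\end{IEEEproof}

\subsection{The Optimal Rate Is Not Computable}

Theorem~\ref{thm:ten} and \cite[Thms.~10, 11]{OVSK} separate the rates $m-1$ and $m-2$ by a test on the absent receivers. No effective test does so for all instances.

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given $m$ and $\absent$, whether $\beta=m-2$. This remains true for instances that are promised to have $\beta\in\{m-1,m-2\}$ and $\lin=m-1$ for all $q$.
\end{theorem}

\indent\indent\textit{Proof:} See the Appendix.

For a fixed $q$, the rate $\beta_q$ can be found by exhaustive search. So we also obtain the following.

\begin{corollary}
The least $q$ with $\beta_q=\beta$ is not bounded by any computable function of $m$.
\end{corollary}

\section{Summary}

The absent receivers of an instance must include the proper flats of the entropy function attached to each codeword. This observation strengthens the decoding-chain bound and, combined with a structural analysis, gives the optimal rate of all instances with at most ten absent receivers. With eleven absent receivers, linear codes can be suboptimal. With no limit on their number, the optimal rate over all fields cannot be computed. We have not determined, for a fixed non-square $q$, the least number of absent receivers at which~\eqref{eq:formula} fails.

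\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:frac}]
Suppose that the flats contain no fan with at most four petals. Call a flat $F$ \emph{deep} if $F\vee x\ne M$ for every small flat $x$. Fractional flats are deep, since $h(M)=2$. So we can fix a maximal deep flat $F\ne F_0$.

Let $\cI$ be the family of flats that contain $F$, and $\cO$ the family of the other flats. Then $|\cI|+|\cO|\le11$ and $F_0\in\cO$, and every flat inside a member of $\cO$ is in $\cO$. Let $\cY$ be the family of small flats in $\cI\setminus\{F\}$. A \emph{cover} is a minimal member of $\cI\setminus\{F\}$. We record three facts.
\begin{enumerate}
\item[(a)] For each $G\in\cI\setminus\{F\}$, there is a small flat $z$ with $G\vee z=M$, by the maximality of $F$. Hence $h(G)\ge1$, and every member of $\cY$ is a cover.
\item[(b)] If $g\in\cY$ and $z$ is a small flat with $g\vee z=M$, then $z\in\cO\setminus\{F_0\}$. Indeed, Lemma~\ref{lem:comp} gives $h(z)=1$ and $g\cap z=F_0$. In particular, any two members of $\cY$ have a proper join.
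\item[(c)] If $x$ is small and $F\vee x\ne F$, then either $F\vee x=x\in\cY$ or $x\in\cO\setminus\{F_0\}$. Every cover has the form $F\vee x$ with $x$ small.
\end{enumerate}

Let $\cK$ be the family of maximal flats of the form $F\vee x$ with $x$ small. Its members are proper, strictly contain $F$, and have union $M$. There are two cases.

\medskip
\noindent\underline{Case A: The members of $\cK$ meet pairwise in $F$.} They are the petals of a fan, so $|\cK|\ge5$. Each contains a cover, and no two contain the same one. So there are at least five covers, and $|\cI|\ge7$.

\medskip
\noindent\underline{Case B: Distinct $K_1,K_2\in\cK$ contain a common cover $G$.} Take a small flat $z$ with $G\vee z=M$, and $K_3\in\cK$ containing $z$. Then $G\not\subseteq K_3$, so $F,G,K_1,K_2,K_3,M$ are distinct and $|\cI|\ge6$. By (a), $h(K_i)>h(G)\ge1$ for $i=1,2$. By (c), $K_i=F\vee x_i$ with small $x_1,x_2\in\cO\setminus\{F_0\}$.

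There is a fourth member of $\cO$. If $G\notin\cY$, then $G=F\vee y$ with $y\in\cO$, and $y\ne F_0,x_1,x_2$. If $G\in\cY$, then $z\in\cO\setminus\{F_0\}$ by (b), and $z$ lies in neither $K_1$ nor $K_2$. Thus $|\cO|\ge4$ in Case B.

\medskip
In both cases, $|\cI|\ge6$ and $|\cO|\le5$. We finish in four steps.

\medskip
\noindent\underline{Step 1.} \emph{If $|\cI|=6$, then Case B holds, $\cY\subseteq\{G\}$, and $\cO$ contains three pairwise incomparable small flats.}

Here $\cI=\{F,G,K_1,K_2,K_3,M\}$. Write $G=F\vee y$ with $y$ small. Since $F\subseteq K_3$, we have $K_3\vee y=K_3\vee x_1=M$. If $K_3$ were small, Lemma~\ref{lem:comp} with $g=K_3$ and $t=F$ would give $h(G)=h(F)+1=h(K_1)$, although $G\subsetneq K_1$. So $K_3$ is not small, and $\cY\subseteq\{G\}$. By (c), $K_3=F\vee x_3$ with a small $x_3\in\cO$. The flats $x_1,x_2,x_3$ are pairwise incomparable because $K_1,K_2,K_3$ are.

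\medskip
\noindent\underline{Step 2.} \emph{Every small flat in $\cO\setminus\{F_0\}$ is an atom.}

Otherwise there are flats $F_0\subsetneq t\subsetneq x$ with $x\in\cO$ small. Then $t\in\cO$ is fractional, and hence deep.

Suppose first that $t\subseteq F$ and $\cY=\emptyset$. At least four flats other than $F$ have the form $F\vee x'$ with $x'$ small: the members of $\cK$ in Case A, and $G,K_1,K_2,K_3$ in Case B. By (c), they give four members $x'$ of $\cO$. These differ from $F_0$ and $t$, which lie in $F$. So $|\cO|\ge6$, a contradiction.

In the remaining situations, we find a small flat $z'$ such that $t\vee z'$ is in $\cO$ and is not small.
\begin{itemize}
\item If $t\not\subseteq F$, then (a) gives a small $z'$ with $F\vee t\vee z'=M$. As $t$ is deep, $t\vee z'\ne M$, so $t\vee z'$ does not contain $F$. As $F$ is deep, $t\vee z'$ is not small.
\item If $t\subseteq F$ and there is some $g\in\cY$, take a small $z'$ with $g\vee z'=M$. Since $t\subsetneq F\subseteq g$, Lemma~\ref{lem:comp} gives
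\[
1<h(t\vee z')=h(t)+1<h(F)+1=h(F\vee z').
\]
So $t\vee z'$ is not small and does not contain $F$.
\end{itemize}
Because $t\vee z'$ is not small, $F_0,t,x,z',t\vee z'$ are five distinct members of $\cO$. They are therefore all of $\cO$, and $|\cI|=6$. The small members $F_0,t,x,z'$ do not include three pairwise incomparable flats. This contradicts Step 1.

\medskip
\noindent\underline{Step 3.} \emph{Some proper flat $W\supseteq F$ contains every member of $\cY$ and all but at most three members of $\cO$.}

If $|\cI|=6$, take $W=K_1$, which contains $G$, $F_0$, and $x_1$. Let $|\cI|\ge7$, so that $|\cO|\le4$. Take $W$ to be the join of $F$ and all members of $\cY$. We only have to show that $W\ne M$.

If $W=M$, take a minimal subfamily of $\cY$ with join $M$. By (b), it has at least three members $g_1,g_2,g_3$. Their three pairwise joins are proper, are distinct by minimality, and are not covers. In Case A, we get $|\cI|\ge2+5+3$, and $|\cO|\ge2$ by (a) and (b). In Case B, we get $|\cI|\ge2+3+3$ and $|\cO|\ge4$. Either way there are twelve flats, a contradiction.

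\medskip
\noindent\underline{Step 4.} By Steps 2 and 3, at most three small flats are not contained in $W$, and they are all atoms. These atoms and $W$ meet pairwise in $F_0$ and have union $M$. They are the petals of a fan with at most four petals, contrary to our assumption.
\end{IEEEproof}

\medskip

The next two proofs use the following description. Suppose that $h(M)>1$ and no flat is fractional. Then every small flat other than $F_0$ is an atom. So each message outside $F_0$ lies in exactly one atom, and each flat is the union of $F_0$ and the atoms it contains. Call a proper flat containing at least two atoms a \emph{block}. We identify a block $B$ with its set of atoms, and write $|B|$ for their number. If there are $n$ atoms, $b$ blocks, and at most eleven flats, then
\begin{equation}\label{eq:nine}
n+b\le9.
\end{equation}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:two}]
By Lemmas~\ref{lem:binary} and~\ref{lem:frac}, we may assume that $q\ge3$ and that no flat is fractional. Suppose that every fan of flats has at least $q+2$ petals.

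Any pairwise disjoint blocks $B_1,\dots,B_j$, together with the atoms outside them, are the petals of a fan with core $F_0$. Hence, with $d=n-q-2$,
\begin{equation}\label{eq:d}
\textstyle\sum_{i=1}^j(|B_i|-1)\le d.
\end{equation}
In particular $d\ge0$. By~\eqref{eq:nine} and $q\ge3$, we have $b+d\le4$.

We delete at most $d$ atoms so that at most one pair of the remaining atoms lies in a common block. At least $q+2$ atoms remain, so this contradicts Lemma~\ref{lem:pairs}.

If the maximal blocks are pairwise disjoint, delete all but one atom of each. By~\eqref{eq:d}, at most $d$ atoms are deleted. Otherwise, two maximal blocks $B,B'$ share an atom $c$. Then $b\ge2$, and $d\in\{1,2\}$.
\begin{itemize}
\item If $d=1$, there are at most three blocks, and each has two atoms by~\eqref{eq:d}. Delete $c$. At most one block keeps both of its atoms.
\item If $d=2$, then $B$ and $B'$ are the only blocks, and each has at most three atoms. Delete $c$ and one more atom of $B$. At most one atom of $B$ and at most two of $B'$ remain.
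\end{itemize}
This completes the proof.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Lemma~\ref{lem:three}]
A minimal set of messages with closure $M$ has at least three elements, as $h(M)=3$. It has at most three, as its subsets have distinct closures and $2^4>11$. So there are small flats $x,y,z$ with join $M$. By~\eqref{eq:sub}, each has $h=1$, any two have a join with $h=2$, and each meets the join of the other two in $F_0$.

Suppose that a flat $t$ is fractional. By Lemma~\ref{lem:count}, at least eight flats contain $t$. If $t\subseteq x$, then $F_0,y,z,y\vee z$ do not contain $t$, and similarly if $t\subseteq y$ or $t\subseteq z$. Otherwise, $F_0,x,y,z$ do not contain $t$. This gives twelve flats. So no flat is fractional, and~\eqref{eq:nine} applies.

Any two messages lie in a common coatom, because $h(\{i,j\})\le2$. It follows that every coatom is a block. There are at least three coatoms: given any two, choose a message outside each, and take a coatom containing both messages.

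\medskip
\noindent\underline{Case A: There are exactly three coatoms.} Their complements are nonempty. They are also pairwise disjoint. Indeed, a message outside two coatoms and a message outside the third would lie in no common coatom. Let $P_1,P_2,P_3$ be these complements and $P_0$ the rest of $M$. The intersections of the coatoms form a cube.

\medskip
\noindent\underline{Case B: There are at least four coatoms.} Three atoms allow at most three blocks, so~\eqref{eq:nine} gives $n\in\{4,5\}$.

Suppose that two coatoms share at least two atoms. Their intersection is a fifth block, so $n=4$. Label the atoms so that these coatoms are $\{1,2,3\}$ and $\{1,2,4\}$. Every other coatom contains atoms $3$ and $4$. There are at least two of them and they are incomparable, so they are $\{1,3,4\}$ and $\{2,3,4\}$. Intersections now give all six pairs as blocks, contradicting~\eqref{eq:nine}.

So any two atoms lie in exactly one coatom. The de Bruijn--Erd\H{o}s theorem~\cite{dBE} states that a family of proper subsets of an $n$-set, $n\ge3$, that contains each pair exactly once has at least $n$ members. With~\eqref{eq:nine}, this gives $n=4$ and at most five coatoms. They cannot all be pairs, since six would be needed. So one is a triple, and the others are the three pairs containing the fourth atom. Together with $F_0$ and the atoms, they form a near-pencil.
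\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:undecidable}]
We use Slobodskoi's theorem~\cite{Slo} (see also \cite[Thm.~2.1]{BW}): \emph{no algorithm decides, given a finite presentation of a group $\Gamma$ and a word $w$, whether some homomorphism from $\Gamma$ to a finite group maps $w$ to a non-identity element.} From $(\Gamma,w)$, we construct an instance that has $\beta=m-2$ iff such a homomorphism exists.

\medskip
\noindent\underline{The instance.} Add a new generator $\tau$ and no new relation to obtain a group $\Gamma'$, and put $w'=\tau^{-1}w\tau$. By introducing symbols for the identity, for inverses of generators, and for prefixes of the relators and of $w$ and $w'$, we can effectively present $\Gamma'$ by a finite set $\Sigma$ of symbols and finitely many relations of the form $uv=p$ with $u,v,p\in\Sigma$. We arrange that $\Sigma$ contains symbols $e,w,w'$ for the identity and the two words, and that $se=s$ and $es=s$ are relations for all $s\in\Sigma$.

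The set $V$ consists of variables $x_1,x_2,x_3,x_4$ and $s_{12},s_{23},s_{13}$ for all $s\in\Sigma$. We impose the following rules.
\begin{enumerate}
\item[(R1)] Any two of $x_i,x_j,s_{ij}$ determine the third.
\item[(R2)] For each relation $uv=p$, the variables $u_{12},v_{23}$ determine $p_{13}$.
\item[(R3)] The variables $e_{12},w_{12},w'_{12}$ determine $x_1$.
\end{enumerate}
A set $W\subseteq V$ is \emph{closed} if it contains the conclusion of every rule whose premises it contains. Take the pair instance of the proper closed sets. The empty set is closed, so Lemmas~\ref{lem:achieve} and~\ref{lem:nofan} give $\lin=m-1$ for all $q$. The only closed set containing $x_1,\dots,x_4$ is $V$. So no absent receiver contains both of the messages $\{x_1,x_2\}$ and $\{x_3,x_4\}$, and $\Lambda\le2$. Thus $\beta\in\{m-1,m-2\}$.

\medskip
\noindent\underline{From a finite group to a code.} Suppose that $w$ has a non-identity image in a finite group of order $n$. The regular representation of that group gives a homomorphism $\rho:\Gamma\to\mathrm{GL}_n(\F_2)$, acting on row vectors. The permutation $\rho(w)$ has no cycle of length one, so its fixed space $\Phi$ has dimension at most $n/2$. Extend $\rho$ to $\Gamma'$ by choosing an invertible $\rho(\tau)$ with $\Phi\cap\Phi\rho(\tau)=\{0\}$. The fixed space of $\rho(w')$ is $\Phi\rho(\tau)$.

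Let $x_1,\dots,x_4$ range over $\F_2^n$, and set
\[
s_{ij}=x_i\rho(s)-x_j .
\]
Rule (R1) holds. Rule (R2) holds because $p_{13}=u_{12}\rho(v)+v_{23}$. The premises of (R3) give $x_1(\rho(w)-I)$ and $x_1(\rho(w')-I)$. These determine $x_1$, because the two fixed spaces meet trivially.

Let $q=4^n$, and identify $\F_q$ with $(\F_2^n)^2$. Give each message of size two the values of its two variables, in a fixed order. Give each message of size one the value of its variable followed by $0$. This defines a subgroup $\cC\subseteq\F_q^m$ of size $2^{4n}=q^2$. Let $H$ be a flat of $h_\cC$, and let $W$ be the union of the messages in $H$. Then $X_H$ determines all messages of $\widehat W$, so $H=\widehat W$. Since the rules hold, $W$ is closed. Hence $h_\cC$ is admissible, and $\beta_q\le m-2$ by Lemma~\ref{lem:code}.

\medskip
\noindent\underline{From a code to a finite group.} Suppose that $\beta_q=m-2$ for some $q$. Take $\cC$ of size $q^2$ with $h_\cC$ admissible. Regard each variable $y\in V$ as the function $X_{\{y\}}$ on $\cC$. Every flat has the form $\widehat W$ with $W$ closed. This has two consequences. First, (R1)--(R3) hold as functional dependences on $\cC$. Second, $X_{\{y,y'\}}$ and the pair $(y,y')$ determine each other. So each pair of variables takes at most $q$ values, and $(x_1,\dots,x_4)$ determines the vector of $\cC$.

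Let $\Omega_i$ be the set of values of $x_i$. Split $x_1,\dots,x_4$ into two pairs in any way. Since $|\cC|=q^2$, each pair takes exactly $q$ values, and all combinations of values of the two pairs occur. For $i\ne j$, a split that separates $x_i$ from $x_j$ shows that $(x_i,x_j)$ takes all values in $\Omega_i\times\Omega_j$. The split that keeps them together then shows that $|\Omega_i||\Omega_j|=q$. Hence all $\Omega_i$ have the same size $r\ge2$, with $r^2=q$. By counting, we can identify $\cC$ with $\Omega_1\times\dots\times\Omega_4$.

The variable $s_{ij}$ is a function of $(x_i,x_j)$, and $(s_{ij},x_4)$ takes at most $r^2$ values. So $s_{ij}$ takes at most $r$ values. By (R1), it is injective in each argument. It is therefore a Latin square on $\Omega_i\times\Omega_j$.

Fix a point $o=(o_1,\dots,o_4)\in\cC$. The cells in which $s_{ij}$ has the same value as at $(o_i,o_j)$ form the graph of a bijection $\sigma^s_{ij}:\Omega_i\to\Omega_j$. We write maps on the right. Let $uv=p$ be a relation, and let $y_1\in\Omega_1$, $y_2=y_1\sigma^u_{12}$, and $y_3=y_2\sigma^v_{23}$. The point $(y_1,y_2,y_3,o_4)$ agrees with $o$ in $u_{12}$ and $v_{23}$, and hence in $p_{13}$ by (R2). Thus
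\begin{equation}\label{eq:rel}
\sigma^u_{12}\sigma^v_{23}=\sigma^p_{13}.
\end{equation}
The relations $se=s$ and $es=s$ now give
\[
\sigma^s_{13}=\sigma^s_{12}\sigma^e_{23},\qquad
\sigma^s_{23}=(\sigma^e_{12})^{-1}\sigma^s_{12}\sigma^e_{23}.
\]
Put $\pi_s=\sigma^s_{12}(\sigma^e_{12})^{-1}$, a permutation of $\Omega_1$. Substituting into~\eqref{eq:rel} gives $\pi_u\pi_v=\pi_p$. So $s\mapsto\pi_s$ defines a homomorphism from $\Gamma'$ to a finite symmetric group.

Suppose that $\pi_w$ is the identity. Then so is its conjugate $\pi_{w'}$, and $\sigma^e_{12}=\sigma^w_{12}=\sigma^{w'}_{12}$. For any $y_1\ne o_1$, the point $(y_1,y_1\sigma^e_{12},o_3,o_4)$ agrees with $o$ in $e_{12}$, $w_{12}$, and $w'_{12}$, but not in $x_1$. This violates (R3). So $\pi_w$ is not the identity, and restricting to $\Gamma$ gives the required homomorphism.
\end{IEEEproof}

\end{document}
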